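\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\lbfs}{\textsc{lbfs}}

\title{Recognizing Meyniel Graphs in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burlet and Fonlupt [Annals of Discrete Mathematics 1984] gave the first polynomial-time algorithm for recognizing Meyniel graphs. The fastest one so far, by Roussel and Rusu [International Journal of Foundations of Computer Science 1999], takes $O(m^2+nm)$ time, which is $O(n^4)$ on dense graphs. We give a deterministic algorithm that runs in $O(\min\{n^\omega,nm\})$ time, where $\omega<2.372$ is the exponent of matrix multiplication. We also prove that the problem is at least as hard as detecting a triangle, so that the exponent $\omega$ is optimal unless triangles can be found faster than matrices can be multiplied. Both results hold for (house, hole, domino)-free graphs as well, for which the previous algorithms are cubic. The algorithm rests on a new characterization of Meyniel graphs by a single lexicographic breadth-first search.
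\end{abstract}

\section{Introduction}

A pentagon needs three colors although it has no triangle. Adding one chord turns it into the \emph{house}, a square with a triangular roof, and a second chord can triangulate it. A graph is a \emph{Meyniel graph} if every odd cycle of length at least five has at least two chords. Bipartite graphs qualify because they have no such cycle, and chordal graphs because all their cycles are triangulated. Meyniel~\cite{meyniel} and Markosyan and Karapetyan~\cite{mk} proved that these graphs are perfect. The class also contains the parity graphs and the \emph{HHD-free graphs}. The latter are the graphs with no induced house, no induced cycle of length five or more, and no induced \emph{domino} (two squares sharing an edge).

We first recall what is known about recognizing them. The input graph has $n$ vertices and $m$ edges, and since components can be treated separately, we assume that it is connected. Burlet and Fonlupt~\cite{bf} introduced the amalgam decomposition to obtain the first polynomial-time algorithm for Meyniel graphs. In 1999, Roussel and Rusu~\cite{rr99} brought the time down to $O(m^2+nm)$, and to our knowledge this has not been improved; see~\cite{celm,cshv}. A Meyniel graph can nevertheless be optimally colored in $O(n^2)$ time~\cite{rr01}. Cameron et al.~\cite{celm} find, in the same time, either an optimal coloring or a forbidden odd cycle, and they remark that recognition appears to be the harder task. For HHD-free graphs, Ho\`ang and Sritharan~\cite{hs} gave an $O(n^3)$-time algorithm, and Nikolopoulos and Palios~\cite{np} an $O(nm)$-time one.

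We determine the exponent of both recognition problems, under the standard assumption on triangle detection. Let $\omega\ge 2$ be a number such that two $n\times n$ matrices with polynomially bounded integer entries can be multiplied in $O(n^\omega)$ time; one may take $\omega<2.372$~\cite{alman}.

\begin{theorem}\label{thm:main}
Meyniel graphs and HHD-free graphs can be recognized deterministically in $O(\min\{n^\omega,nm\})$ time. The bound $O(nm)$ does not need fast matrix multiplication.
\end{theorem}

\begin{theorem}\label{thm:lower}
From a graph $F$ on $n$ vertices, one can construct in $O(n^2)$ time a graph on $5n$ vertices that contains an induced house if $F$ has a triangle, and is HHD-free otherwise.
\end{theorem}

Thus, an $O(n^c)$-time algorithm for either class, with $c\ge2$, detects triangles in $O(n^c)$ time. The best exponent known for triangles is that of matrix multiplication~\cite{ir}, and a truly subcubic combinatorial algorithm for them would yield one for Boolean matrix multiplication~\cite{vw}. Theorem~\ref{thm:lower} therefore explains the gap between coloring and recognition. Bounds of the same kind were recently obtained for AT-free graphs~\cite{ntv}.

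The house alone can be detected in randomized matrix multiplication time~\cite{bks}, and detecting it is at least as hard as detecting a triangle~\cite{dvv}. Neither fact gives our theorems, because both classes exclude infinitely many other graphs. Our algorithm does not look for the excluded graphs one by one. It runs one lexicographic breadth-first search~\cite{rtl} and uses its nested \emph{slices}~\cite{cos}, which behave as modules toward the vertices visited before them; see also~\cite{cao}. We cut a connected part of each slice into levels, and show that in a Meyniel graph a level can be attached to the previous ones in only two ways. One resembles the attachment of a clique in a chordal graph, and the other that of a distance layer in a bipartite graph. Amalgams~\cite{bf} and the distance layers of parity graphs~\cite{bu} are precedents for this picture. The main work is to show that a few further conditions control the interaction between different slices, and that a constant number of matrix products verify all of them.

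\section{Preliminaries}\label{sec:pre}

Graphs are simple and undirected. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$. A vertex outside $A$ is \emph{complete} to $A$ if it is adjacent to all of $A$, and \emph{anticomplete} to $A$ if it is adjacent to none of it; we use the same words for two disjoint sets. In either case the vertex is \emph{uniform} on $A$. Any other vertex outside $A$ \emph{splits} $A$ and is a \emph{splitter} of $A$. A set with no splitter is a \emph{module}.

The \emph{components} of $A$ are those of $G[A]$, and the \emph{co-components} of $A$ are the components of the complement of $G[A]$. A set with only one co-component is \emph{co-connected}. We will use the following facts without reference.
\begin{itemize}
\item If $d$ splits a co-connected set $A$, then there are nonadjacent $x,y\in A$ such that $d$ is adjacent to $x$ but not to $y$.
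\item A co-component of a module is a module, and so is a union of components of a module.
\item A module that meets two components of a graph is a union of components of this graph.
\end{itemize}

A \emph{hole} is an induced cycle of length at least four, and a \emph{square} is a hole of length four. A vertex outside a hole $H$ is a \emph{tip} of $H$ if its neighbors on $H$ are exactly the two ends of one edge. A hole together with a tip is a \emph{cap}. The only chord of an odd cycle cuts off either an odd hole or a triangle, and hence a graph is Meyniel if and only if it has no odd hole and no cap. The following property of graphs without caps is well known.

\begin{proposition}[Folklore]\label{prop:fan}
Let $P$ be an induced path in a Meyniel graph. If a vertex $x$ outside $P$ is adjacent to both ends of an edge of $P$, then its neighbors on $P$ are consecutive.
\end{proposition}
\begin{proof}
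Otherwise $P$ has a subpath $ab\cdots c$, of length at least three, on which the neighbors of $x$ are exactly $a$, $b$, and $c$. Then $a$ is a tip of the hole $xb\cdots c$.
\end{proof}

Lexicographic breadth-first search (\lbfs) produces in linear time an ordering $<$ of the vertices with the following property~\cite{rtl}.
\begin{itemize}
\item[(L)] If $u<v$ and some vertex before $u$ is adjacent to exactly one of $u$ and $v$, then the first such vertex is adjacent to $u$.
\end{itemize}
We fix such an ordering. The \emph{slice} $S(v)$ consists of the vertices $u\ge v$ that have the same neighbors as $v$ among the vertices before $v$. The following consequences of (L) are standard; see~\cite{cos}. The slice $S(v)$ is an interval of the ordering, $S(u)\subseteq S(v)$ for all $u\in S(v)$, and the ordering restricted to $S(v)$ satisfies (L) in $G[S(v)]$. Moreover, an ordering satisfying (L) lists the components one after another, and every vertex but the first of its component has an earlier neighbor.

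We call the component of $S(v)$ containing $v$ the \emph{body} with \emph{root} $v$, and denote it by $B(v)$. It is an interval starting at $v$, every earlier vertex is uniform on it, and $B(u)\subseteq B(v)$ for all $u\in B(v)$. Hence any two bodies are disjoint or nested, and $V(G)$ is the largest body. The maximal bodies properly contained in $B(v)$ are the \emph{parts} of $B(v)$. They partition $B(v)\setminus\{v\}$, and all the bodies together have $n-1$ parts.

\section{A warm-up: a single level}\label{sec:one}

In this section, $G$ is a Meyniel graph whose vertices are partitioned into a vertex $\rho$, its neighborhood $M$, and a nonempty connected set $D$ with $N(D)=M$. The \emph{trace} of a vertex of $D$ is its neighborhood in $M$. If $G$ is chordal, then some trace is the whole of $M$. If $G$ is bipartite, then the traces can be arbitrary subsets of $M$. We show that the general case is a mild combination of these two.

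\begin{lemma}\label{lem:F}
Let $x\in M$, and let $F$ be a component of $D\cap N(x)$.
\begin{enumerate}[(i)]
\item Every non-neighbor $y$ of $x$ in $M$ is uniform on $F$.
\item If $F\ne D\cap N(x)$, or if some non-neighbor $y$ of $x$ in $M$ is anticomplete to $F$, then $F$ is complete to $M\cap N(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise $F$ has an edge $ff'$ with $y$ adjacent to $f$ only, and $f'$ is a tip of the square $xfy\rho$.

(ii) If $F\ne D\cap N(x)$, let $fu_1\cdots u_j$ be a shortest path in $D$ from $F$ to $(D\cap N(x))\setminus F$. Otherwise let it be a shortest path from $F$ to $y$ through $D$, followed by $\rho$. In both cases $xfu_1\cdots u_j$ is a hole, $u_1\in D$, and $u_2,\ldots,u_j$ are anticomplete to $F$. Any neighbor of $u_1$ in $F$ can replace $f$ on this hole. Since $F$ is connected and these holes have no tips, $u_1$ is complete to $F$.

Let $z\in M\cap N(x)$. Take a shortest path from $F$ to $z$ through $D$, and append $\rho$. By Proposition~\ref{prop:fan}, $x$ is complete to this path, so its vertices in $D$ all belong to $F$. Thus $z$ has a neighbor in $F$. Suppose that $z$ splits $F$, and take an edge $cw$ of $F$ with $z$ adjacent to $c$ only. Then $z$ is not adjacent to $u_1$, as otherwise $\rho$ is a tip of the square $xzu_1w$. Since $z$ is not a tip of $xcu_1\cdots u_j$, there is a least $i\ge2$ such that $z$ is adjacent to $u_i$. But then $w$ is a tip of the hole $zcu_1\cdots u_i$.
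\end{proof}

\begin{lemma}[The level lemma]\label{lem:level}
There is a nonempty set $T\subseteq D$ for which one of the following holds.
\begin{enumerate}[(a)]
\item $T$ is the set of vertices of $D$ that are complete to $M$.
\item $T=N(X)\cap D$ for a co-component $X$ of $M$. The set $T$ is complete to $M\setminus X$ but not to $X$, every vertex of $T$ is uniform on every component of $X$, and adjacent vertices of $T$ have equal traces.
\end{enumerate}
In both cases, no vertex of $D\setminus T$ splits a co-component of $M$, and $M\not\subseteq N(D')$ for every component $D'$ of $D\setminus T$.
\end{lemma}
\begin{proof}
Suppose first that no vertex of $D$ splits a co-component of $M$. Let $t\in D$ have a maximal trace, and suppose that $t$ misses some $z\in M$. Take a shortest path from $t$ to $z$ through $D$, and append $\rho$. Every vertex in the trace of $t$ is adjacent to $t$, $z$, and $\rho$, hence to the whole path by Proposition~\ref{prop:fan}. So the predecessor of $z$ has a larger trace than $t$, a contradiction. The set $T$ in (a) is therefore nonempty. If a component $D'$ of $D\setminus T$ had $M\subseteq N(D')$, the same argument would find a vertex of $D'$ complete to $M$, which is impossible.

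Suppose now that $w\in D$ splits a co-component $X$, and let $Y=N(w)\cap X$. Let $Y_0$ be the set of vertices of $Y$ with a non-neighbor in $X\setminus Y$; it is nonempty. By Lemma~\ref{lem:F}, $w$ is complete to $M\cap N(x)$ for every $x\in Y_0$. Hence $w$ is complete to $M\setminus X$, and $Y_0$ is anticomplete to $X\setminus Y$. If $Y\ne Y_0$, then, $X$ being co-connected, there are nonadjacent $x\in Y\setminus Y_0$ and $x'\in Y_0$, and any vertex of $X\setminus Y$ is a tip of the square $xwx'\rho$. Thus $Y=Y_0$. We have shown that
\begin{quote}
($*$) a vertex of $D$ that splits a co-component $X$ of $M$ is complete to $M\setminus X$ and uniform on every component of $X$.
\end{quote}

Let $T=N(X)\cap D$, and let $t,t'\in T$ be adjacent. They have a common neighbor $x\in X$. Otherwise they have neighbors in different components of $X$, and these four vertices form a hole of length five with $\rho$. By ($*$), both $t$ and $t'$ are complete to the component of $X$ containing $x$, and by Lemma~\ref{lem:F}(i) they agree on the rest of $X$. So they have the same neighbors in $X$.

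Consider a vertex $t\in T$ that is complete to $X$. For $x\in Y$, the previous paragraph shows that $t$ and $w$ lie in different components of $D\cap N(x)$. By Lemma~\ref{lem:F}(ii), $t$ is complete to $M\setminus X$. Together with ($*$), this proves (b). Finally, $D\setminus T$ is anticomplete to $X$, so by ($*$) none of its vertices splits a co-component of $M$.
\end{proof}

\section{Meyniel graphs}\label{sec:main}

We now return to an arbitrary connected graph $G$ with a fixed \lbfs{} ordering. Let $U$ be a body with root $r$. The \emph{level} of $r$ is $0$. Going through the parts of $U$ in order, we give all the vertices of a part the same level, one more than the largest level of a neighbor in $U$ that precedes this part. Of two adjacent parts, the later one thus has the larger level.

For $i\ge1$, each component $D_s$ of the set of vertices of level at least $i$ defines a \emph{stage} $s$ of $U$. We write
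\[
T_s=\{v\in D_s\mid v\text{ has level }i\},\qquad M_s=N(D_s)\cap U,\qquad O_s=U\setminus(D_s\cup M_s).
\]
The set $T_s$ is nonempty, and its components are parts of $U$. Hence there are fewer than $n$ stages over all the bodies, and
\begin{equation}\label{eq:same}
\text{vertices in the same component of $T_s$ have the same neighbors in $U\setminus D_s$.}
\end{equation}
The components of $D_s\setminus T_s$ define the \emph{children} of $s$, and $s$ is their \emph{parent}. The stages of level one have no parent, and they have $M_s=\{r\}$. The \emph{blocks} of $s$ are the co-components of $M_s$. Unless stated otherwise, $p$ denotes the parent of $s$, and a statement mentioning $p$ applies only when $s$ has a parent. Note that $M_s\subseteq M_p\cup T_p$.

Our first three conditions describe how a stage is attached within its own body.
\begin{enumerate}[({C}1)]
\item $T_s$ is complete to all the blocks of $s$, with at most one exception. If there is no exception, then $s$ is \emph{full} and $X_s=\emptyset$. Otherwise $s$ is \emph{thin}, and the exceptional block is denoted by $X_s$. In this case $X_s\subseteq T_p$, $N(X_s)\cap D_s=T_s$, and every vertex of $T_s$ is uniform on every component of $X_s$.
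\item The set $R_s=M_p\setminus M_s$ is a nonempty union of blocks of $p$.
\item Every block of $s$ that is contained in $T_p$ is a module of $G[T_p]$.
\end{enumerate}
By (C1), $X_p\subseteq R_s$, and so $M_s\cap M_p$ is complete to $T_p$. By (C2), a block of $s$ is then either a block of $p$ or a subset of $T_p$. We call it \emph{old} or \emph{new} accordingly.

For an example, take the hole $2,3,5,7,6,4$ and a vertex $1$ complete to it, ordered by their numbers. The hole is a body with root $2$. Its three stages have $T_s=\{3,4\}$, $\{5,6\}$, and $\{7\}$, and only the second is thin. Now add a vertex $8$ adjacent only to the ends of one edge of the hole. This creates a cap, but (C1)--(C3) still hold. We therefore need conditions on the vertices elsewhere in the graph. Splitters are always taken in the whole of $G$.
\begin{enumerate}[({C}1)]\setcounter{enumi}{3}
\item If $s$ is thin, then every vertex outside $U$ with neighbors in both $X_s$ and $D_s$ is complete to $X_s\cup D_s$.
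\item If $s$ is thin, then no splitter of $X_s$ is adjacent to a vertex of $O_s$ that is complete to $X_s$.
\item If a vertex $d\notin U$ splits a new block of $s$ and has a neighbor in $D_s$, then $p$ is full and $d$ is complete to $R_s$.
\item Two nonadjacent vertices that are both complete to a block $A$ of $s$ have equally many neighbors among the splitters of $A$.
\end{enumerate}
In the example, placing vertex $8$ on the edge $35$, $23$, or $57$ violates (C4), (C5), or (C6), respectively. Condition (C7) compares only the sizes of two sets, which makes it cheap to test. We will see that (C6) makes these sets nested whenever we need them to be equal.

\begin{theorem}[The stage theorem]\label{thm:stage}
For any \lbfs{} ordering of a connected graph $G$, the graph $G$ is Meyniel if and only if every stage of every body satisfies (C1)--(C7).
\end{theorem}

We begin with some consequences of the first three conditions.

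\begin{lemma}\label{lem:basic}
Suppose that the stages of a body $U$ satisfy (C1) and (C2), and let $s$ be one of them.
\begin{enumerate}[(i)]
\item Let $v\in D_s$ be adjacent to a vertex $x$ of a block $A$ of $s$. Then $v$ is complete to the component of $A$ containing $x$, and to all of $A$ if $A\ne X_s$.
\item Any two nonadjacent vertices of $T_p$ are joined by an induced path whose interior lies in $R_s$ if $p$ is full, and in $X_p\cup O_p$ if $p$ is thin. In both cases the interior lies in $O_s\setminus D_p$.
\item Let $Z$ be a module of $G[U]$ that meets $D_s$. If $Z$ meets $O_s$, then $D_s\subseteq Z$. If $Z$ meets a new block $A$ of $s$, then $A\cup D_s\subseteq Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $v\in T_s$, this is (C1). Otherwise $v\in T_{s'}$ for a proper descendant $s'$ of $s$. Then $A$ is an old block of $s'$, so $A\ne X_{s'}$ and $v$ is complete to $A$.

(ii) If $p$ is full, any vertex of $R_s$ is a common neighbor. If $p$ is thin, both vertices have neighbors in $X_p$. These neighbors are equal, adjacent, or, by induction on the level, joined by a path through $O_p$.

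(iii) No vertex of $D_s$ has a neighbor in $O_s$. So if $Z$ meets $O_s$, then $D_s\setminus Z$ is anticomplete to $Z$, and it is empty because $D_s$ is connected. Now let $x\in Z\cap A$. As $x\in T_p$, it has a neighbor in $R_s\subseteq O_s$. This neighbor is anticomplete to $D_s$ and hence belongs to $Z$. Thus $D_s\subseteq Z$. Every vertex of $A\setminus Z$ has a neighbor in $D_s$, and is therefore complete to $Z$. Since $A$ is co-connected, there is no such vertex.
\end{proof}

\begin{lemma}\label{lem:outside}
Suppose that all the stages satisfy (C1)--(C3). For every body $U$ and every vertex $d\notin U$, the co-components of $N(d)\cap U$ are modules of $G[U]$.
\end{lemma}
\begin{proof}
We may assume that $d$ splits $U$. Let $W$ be the smallest body containing $U\cup\{d\}$. Then $U$ lies in one part of $W$, and $d$ in a later, adjacent part. Hence $U\subseteq T_p$ and $d\in D_s$ for some stage $s$ of $W$. By Lemma~\ref{lem:basic}(i), $N(d)\cap T_p$ consists of a union of components from each new block of $s$. By (C3), these unions are modules of $G[T_p]$, and they are complete to each other. Their intersections with $U$ are modules of $G[U]$, and each co-component of $N(d)\cap U$ is a co-component of one of these intersections.
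\end{proof}

The next two lemmas prove the necessity in Theorem~\ref{thm:stage}. The first shows that the stages are exactly what one obtains by applying the level lemma repeatedly.

\begin{lemma}\label{lem:nec1}
If $G$ is Meyniel, then all the stages satisfy (C1)--(C3).
\end{lemma}
\begin{proof}
Fix a body $U$ with root $r$. For a connected set $D\subseteq U\setminus\{r\}$, let $M=N(D)\cap U$, and let $G_D$ be obtained from $G[D\cup M]$ by adding a vertex $\rho$ with neighborhood $M$. Starting with the components of $U\setminus\{r\}$, at depth one, we apply Lemma~\ref{lem:level} to $G_D$ to obtain $T$, and continue with the components of $D\setminus T$.

For this to be possible, every $G_D$ has to be Meyniel. At depth one, $\rho$ has a single neighbor, and this is clear. Suppose that $G_D$ is Meyniel. Let $D'$ be a component of $D\setminus T$, and let $M'$ and $\rho'$ be defined for $D'$. In case (a) of Lemma~\ref{lem:level}, any vertex of $M\setminus M'$ can play the role of $\rho'$, and $G_{D'}$ is an induced subgraph of $G$.

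In case (b), $X$ is anticomplete to $D'$, and $M'\subseteq (M\setminus X)\cup T$. An odd hole or a cap in $G_{D'}$ must contain $\rho'$. If $\rho'$ is the tip, then its two neighbors on the hole have a common neighbor in $X$, which can replace $\rho'$. So let $\rho'$ be on the hole, between $x$ and $y$. The other vertices of the hole are in $D'$. If there is a tip, it is either in $D'$ or a vertex $z\in M'$ adjacent to, say, $x$ but not $y$. As $M\setminus X$ is complete to $T$, the vertices $x$, $y$, and $z$ are all in $M\setminus X$ or all in $T$, and hence $z$ has the same neighbors in $X$ as $x$. If $x$ and $y$ have a common neighbor in $X$, we replace $\rho'$ by it. Otherwise they have neighbors $x'$ and $y'$ in different components of $X$, and we replace $\rho'$ by the path $x'\rho y'$. In each case we obtain an odd hole or a cap in $G_D$, a contradiction.

Next we show, by induction on the depth $i$, that $M$ precedes $D$, that $T$ precedes $D\setminus T$, and that every component of $T$ is a part of $U$ of level $i$. The first assertion follows from the induction hypothesis, or from $M=\{r\}$. The trace of a vertex $v\in D\setminus T$ is properly contained in that of any $t\in T$. The first vertex adjacent to exactly one of $t$ and $v$ thus lies in $M$ and is adjacent to $t$, and (L) gives $t<v$.

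Let $C$ be a component of $T$, with first vertex $c$. The vertices of $C$ have equal traces, and the vertices of $D$ before $c$ lie in other components of $T$. Hence $C\subseteq B(c)$, and $C$ lies in one part $B$ of $U$. By induction, each vertex of $M$ is $r$ or lies in a part found at a smaller depth. So $B\subseteq D$, all the vertices of $B$ have equal traces, and therefore $B=C$. The neighbors of $C$ in $U$ that precede it belong to $M$ and have levels below $i$. Moreover, $C$ has a neighbor in every co-component of $M$, and the vertices of level $i-1$ in $M$ form a nonempty union of co-components. Thus $C$ has level $i$.

It follows that the sets $D$ and $T$ we have constructed are the sets $D_s$ and $T_s$ of the stages of $U$. Lemma~\ref{lem:level} now gives (C1) and (C2). In particular, $X_s$ is split by a vertex of $D_p\setminus T_p$, so it is not a block of $p$ and is contained in $T_p$.

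For (C3), suppose that $z\in T_p$ splits a new block $A$ of $s$. Then $z\notin M_s$. Take nonadjacent $x,y\in A$ with $z$ adjacent to $x$ only. An induced $x$--$y$ path through $D_s$ and the path of Lemma~\ref{lem:basic}(ii) form a hole. By \eqref{eq:same}, applied to $p$, the vertex $z$ is a tip of it.
\end{proof}

\begin{lemma}\label{lem:nec2}
If $G$ is Meyniel, then all the stages satisfy (C4)--(C7).
\end{lemma}
\begin{proof}
(C4) Suppose that $d$ violates the condition, and let $Q=N(d)\cap U$. By Lemmas~\ref{lem:outside} and~\ref{lem:basic}(iii), no co-component of $Q$ meets both $X_s$ and $D_s$. Hence $Q\cap X_s$ is complete to $Q\cap D_s$, and $Q\cap D_s\subseteq T_s$. Also $Q\cap O_s=\emptyset$. Otherwise some co-component of $Q$ is a module that contains $D_s$ and avoids $X_s$, making $X_s$ complete to $D_s$.

Let $Y$ be the union of the components of $T_s$ that meet $Q$. All the vertices of $Y$ have the same neighbors in $X_s$. Indeed, this is \eqref{eq:same} if $Y$ is connected; if it is not, then $Q\cap Y$ lies in one co-component of $Q$, a module avoiding $X_s$. Since $s$ is thin, $Y\ne T_s$. Let $tu_1\cdots u_jt'$ be a shortest path in $D_s$ from $Y$ to $T_s\setminus Y$. Its interior is nonempty and lies in $D_{s'}$ for a child $s'$ of $s$. The nonadjacent vertices $t$ and $t'$ lie in one block of $s'$, which by (C3) is a union of components of $T_s$. By Lemma~\ref{lem:basic}(i), $u_1$ is complete to the component containing $t$, so we may choose $t\in Q$.

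If $t'$ has a neighbor $x\in Q\cap X_s$, then $d$ is a tip of the hole $xtu_1\cdots u_jt'$. Otherwise take any $x\in Q\cap X_s$ and a neighbor $y\in X_s\setminus Q$ of $t'$. They are nonadjacent by (C1). An induced $x$--$y$ path within $\{x,t,u_1,\ldots,u_j,t',y\}$ starts with the edge $xt$. We close it through $O_s$ by Lemma~\ref{lem:basic}(ii), and obtain a hole with tip $d$.

(C5) Suppose that a splitter $d$ of $X_s$ is adjacent to a vertex $w\in O_s$ complete to $X_s$. Then $d\notin D_s\cup M_s$. So $d$ has no neighbor in $D_s$, by definition if $d\in U$ and by (C4) otherwise. Take nonadjacent $x,y\in X_s$ with $d$ adjacent to $x$ only. An induced $x$--$y$ path through $D_s$ forms a hole with $w$, and $d$ is a tip of it.

(C6) Let $A$ be the block split by $d$, and let $u\in D_s$ be adjacent to $d$. By (C4), $A\ne X_s$. Take nonadjacent $x,y\in A$ with $d$ adjacent to $x$ only. By Lemmas~\ref{lem:outside} and~\ref{lem:basic}(iii), $x$ and $u$ lie in different co-components of $N(d)\cap U$. Hence $u$ is adjacent to $x$, and so complete to $A$. Suppose that $p$ is thin. Since $d$ splits $D_p$, it has no neighbor in $X_p$ by (C4), and none in $O_p$ by the same two lemmas. The $x$--$y$ path of Lemma~\ref{lem:basic}(ii) then forms a hole with $u$, of which $d$ is a tip. Thus $p$ is full. For every $w\in R_s$, we have the square $xuyw$, and so $d$ is adjacent to $w$.

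(C7) If a splitter of $A$ were adjacent to exactly one of the two vertices, it would be a tip of a square formed by them and two vertices of $A$.
\end{proof}

We turn to sufficiency. For the rest of this section, we assume that all the stages satisfy (C1)--(C7). The first step is to turn the equal sizes of (C7) into equal sets.

\begin{lemma}\label{lem:splitters}
Let $s$ be a stage of a body $U$, let $A$ be a new block of $s$, and let $u\in D_s$ have a neighbor in $A$.
\begin{enumerate}[(i)]
\item Suppose that $A\ne X_s$ and that a splitter $d$ of $A$ is adjacent to $u$. Then $p$ is full and $d$ is complete to $R_s$. Every vertex of $U$ adjacent to neither $d$ nor $u$ is anticomplete to $R_s$ and lies outside $M_p\cup T_p$.
\item Let $w\in M_p\cup T_p$ be complete to $A$ and nonadjacent to $u$. Then every splitter of $A$ that is adjacent to $w$ is adjacent to $u$.
\end{enumerate}
\end{lemma}
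\begin{proof}
(i) No vertex of $M_s\cup D_s$ splits $A$, by Lemma~\ref{lem:basic}(i). Since $d$ is adjacent to $u$, it follows that $d\notin U$, and (C6) gives the first assertion. As $u$ is anticomplete to $R_s$, the set $R_s\cup\{u\}$ lies in one co-component of $N(d)\cap U$, which is a module of $G[U]$ by Lemma~\ref{lem:outside}. A vertex of $U$ adjacent to neither $d$ nor $u$ lies outside this module and is anticomplete to it. It is not in $M_p\cup T_p$, because $(M_p\cup T_p)\setminus R_s$ is complete to $R_s$.

(ii) If $A=X_s$, then $u\in T_s$ is complete to $M_s\setminus A$. Hence $w\in O_s$, and by (C5) no splitter of $A$ is adjacent to $w$. Otherwise $u$ is complete to $A$. By (i), every splitter of $A$ adjacent to $u$ is adjacent to $w$, and (C7) gives the converse.
\end{proof}

Next we describe how a hole passes through the stages. Let $H$ be a hole, and let $U$ be the smallest body containing it. Suppose that $s$ is a stage of $U$ and that $H$ has at least two vertices outside $D_s$. Then every component $P$ of $H\cap D_s$ is a path, and the two vertices $x,y$ next to it on $H$ are distinct and belong to $M_s$. We call $xPy$ an \emph{excursion} into $s$, with \emph{feet} $x$ and $y$.

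\begin{lemma}[The excursion lemma]\label{lem:excursion}
Let $s$ be a stage of $U$.
\begin{enumerate}[(i)]
\item Suppose that $H$ has an edge inside $T_s$, and has at least two vertices outside $D_{s'}$ for every child $s'$ of $s$. Then $H$ consists of an excursion into a child of $s$, with feet in a new block $A$, and a vertex $w\in T_s$ complete to $A$.
\item Every excursion $xPy$ into $s$ has even length, and its feet are nonadjacent and lie in one block $A$ of $s$. If $A\ne X_s$, then $P$ is a single vertex. If $A=X_s$, then $P$ is a vertex of $T_s$ or a concatenation of excursions into children of $s$, with feet in $T_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, we may assume that (ii) holds for the children of $s$.

(i) The hole is not contained in $T_s$, since it would then lie in a part of $U$. So it has an edge $wx$ inside $T_s$ such that the other neighbor $z$ of $x$ is not in $T_s$. As $z$ and $w$ are nonadjacent, \eqref{eq:same} gives $z\notin M_s$. Thus $xz$ starts an excursion into a child of $s$, whose feet $x,y$ lie in a new block $A$. By Lemma~\ref{lem:basic}(i), $w\notin A$. By (C3), $w$ is complete to $A$, and the edge $wy$ closes the hole.

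(ii) Let $v$ and $v'$ be the neighbors of $x$ and $y$ on $P$. Suppose first that $x\notin X_s$. If $v\notin T_s$, then $xv$ starts an excursion into a child of $s$, with feet in an old block. Its other foot is in $M_s$, so it is $xPy$ itself, and $P=v$ by induction. If $v\in T_s$, then $y\notin X_s$, as otherwise $v'\in T_s$ and $x,y,v'$ form a triangle. Hence $v$ is adjacent to $y$ and $P=v$. The feet are then nonadjacent, and so they lie in one block.

By symmetry, the remaining case is $x,y\in X_s$. Now $v,v'\in T_s$. If $x$ and $y$ were adjacent, they would form a triangle with $v$ by (C1). Since $H\not\subseteq D_s$, assertion (i) shows that $P$ has no edge inside $T_s$. The vertices of $T_s$ therefore cut $P$ into excursions into children of $s$, all of even length.
\end{proof}

We can now finish the proof of the stage theorem.

\begin{lemma}\label{lem:suf}
If all the stages satisfy (C1)--(C7), then every hole $H$ is even and has no tip.
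\end{lemma}
\begin{proof}
Let $U$ be the smallest body containing $H$. Let $h$ be a stage of $U$ of the largest level such that at most one vertex of $H$ is outside $D_h$. It exists because deleting the root of $U$ leaves $H$ connected. The set $H\cap D_h$ is connected, and by the choice of $h$ it meets $T_h$.

If $H$ has a vertex $w$ outside $D_h$, we call $w$ the \emph{apex}. Both its neighbors on $H$ are in $T_h$; otherwise $w$ is a foot of an excursion into a child of $h$, and the other foot is in $M_h$ as well. If $H$ has an edge inside $T_h$, then $H\subseteq D_h$, and we call the vertex $w$ of Lemma~\ref{lem:excursion}(i) the apex. In all other cases there is no apex. Apart from the two edges at the apex, $H$ is a concatenation of excursions into children of $h$, with feet in $T_h$. Hence $H$ is even.

We record two more consequences. First, by repeated use of Lemma~\ref{lem:excursion}(ii), every edge not incident to the apex is an end edge of an excursion into a proper descendant of $h$, with feet in a new block. Second, if there is an apex $w$ and $w\notin X_h$, then $H-w$ is a single excursion into a child of $h$, and $w$ is complete to the new block containing its feet. For $w\in M_h$, this holds because $w$ is complete to $T_h$.

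Suppose that $d$ is a tip of $H$, adjacent to the ends of an edge $e$. We claim that
\begin{quote}
($\dagger$) if an end $v$ of $e$ is not the apex, and $v\in T_g$ for a stage $g$ of $U$, then $d\notin T_g$.
\end{quote}
Suppose that $d\in T_g$, and let $z$ be the neighbor of $v$ on $H$ that is not an end of $e$. As $d$ is not adjacent to $z$, we have $z\notin M_g$ by \eqref{eq:same}. So $v$ is a foot of an excursion into a child of $g$. Either this excursion starts with $vz$, or $z\in T_g$ is the apex and the excursion is $H-z$. Since $d$ is adjacent to $v$ but not to the other foot, (C3) puts $d$ in the block $A$ containing the feet. But then $z$ is adjacent to $d$, by Lemma~\ref{lem:basic}(i) in the first case, and because the apex is complete to $A$ in the second. This proves ($\dagger$). There are three possibilities for $e$.

In the first, $e=xu$ with $x\in X_s$ and $u\in T_s$, where $s$ is $h$ or a descendant of $h$. By ($\dagger$), $d\notin T_s$. Also $d\notin X_s$. This follows from ($\dagger$) unless $x$ is the apex, and in that case (C1) would make $d$ adjacent to both neighbors of $x$ on $H$. Consequently, $d\in M_s\setminus X_s$ or $d\notin U$. By (C1) or (C4), $d$ is complete to $X_s\cup T_s$. This set contains a third vertex of $H$, namely the other foot of the excursion or the other neighbor of the apex, a contradiction.

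In the second, $e=wx$, where $w\notin X_h$ is the apex. Let $H-w=xu\cdots y$, and let $A$ be the new block containing $x$ and $y$. Since $d$ is not adjacent to $u$, Lemma~\ref{lem:basic}(i) gives $d\notin A$. So $d$ is a splitter of $A$ that is adjacent to $w$ but not to $u$, contradicting Lemma~\ref{lem:splitters}(ii).

In the third, $e=xu$, where $xuy$ is an excursion into a stage $s$ with feet in a new block $A\ne X_s$. By ($\dagger$), $d\notin T_p$, so $d$ splits $A$ and Lemma~\ref{lem:splitters}(i) applies. The other neighbor $z$ of $x$ on $H$ is adjacent to neither $d$ nor $u$. Hence it is anticomplete to $R_s$ and belongs to $D_p\setminus T_p$. The edge $xz$ thus starts an excursion into a child of $p$, with feet in a new block $A'$. The vertex $d$ is adjacent to only one of these feet, and so it splits $A'$. Any vertex of $R_s$ is complete to $A'$, adjacent to $d$, and nonadjacent to $z$. By Lemma~\ref{lem:splitters}(ii), applied to $A'$ and $z$, the vertex $d$ is adjacent to $z$. This last contradiction completes the proof.
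\end{proof}

Theorem~\ref{thm:stage} follows from Lemmas~\ref{lem:nec1}, \ref{lem:nec2}, and~\ref{lem:suf}.

\section{Implementation, hardness, and open questions}\label{sec:impl}

The algorithm is given in Figure~\ref{fig:alg}. Two points need care. We cannot afford to find the blocks by searching the complement of each $G[M_s]$, nor to test (C7) separately for every block of every stage. We deal with the second point first, by showing that few sets occur as blocks.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.86\textwidth}
Input: A connected graph $G$.\\
Output: Whether $G$ is a Meyniel graph.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item compute an \lbfs{} ordering of $G$, its bodies, and their stages;
\item compute the blocks, and \textbf{return} ``no'' if one of (C1)--(C3) fails;
\item \textbf{if} more than $3n$ distinct sets occur as blocks \textbf{then return} ``no'';
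\item \textbf{if} (C4)--(C7) hold \textbf{then return} ``yes'' \textbf{else return} ``no.''
\end{enumerate}
\end{minipage}}
\caption{Recognizing Meyniel graphs.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:count}
If $G$ is Meyniel, then at most $3n$ distinct sets occur as blocks.
\end{lemma}
\begin{proof}
Two sets \emph{overlap} if they intersect and neither contains the other. Suppose that two blocks $A$ and $A'$ overlap. They have at least two vertices each, so $A$ is new in a stage $s$ of some body $U$, and $A'$ is new in a stage $s'$ of some body $W$. We may assume that $U\subseteq W$.

We first show that $U=W$. Otherwise $U$ lies in a part $B$ of $W$. Since $A'$ meets $B$ without containing it, (C3) shows that $A'$ is a module of $G[B]$. Suppose that $A'\subseteq U$. By Lemma~\ref{lem:basic}(iii), $A'$ avoids $D_s$. A neighbor in $D_s$ of a vertex of $A\cap A'$ is then complete to $A'$. So $A'\subseteq M_s$, and $A'\subseteq A$ because $A'$ is co-connected, a contradiction.

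Hence $A'\not\subseteq U$. Let $a$ be the first vertex of $A'$, and $r$ the root of $U$. If $a<r$, then $a$ is uniform on $U$. Otherwise $a\in U$ and $A'\subseteq S(a)\subseteq S(r)$, so that $A'\setminus U$ is anticomplete to $U$. In both cases some vertex of $A'\setminus U$ is uniform on $U$, and hence $U\setminus A'$ is complete or anticomplete to $A'$. The first contradicts that $A$ is co-connected, and the second that $U$ is connected.

Thus $U=W$, and $s$ and $s'$ are distinct children of one stage $p$. We claim that
\begin{equation}\label{eq:rest}
M_s\setminus A=M_{s'}\setminus A'.
\end{equation}
As $A$ and $A'$ are co-connected modules of $G[T_p]$, some $y\in A\setminus A'$ is anticomplete to $A'$, and some $y'\in A'\setminus A$ is anticomplete to $A$. In particular, $y'\notin M_s$. Let $x\in A\cap A'$ and $k\in M_s\setminus A$. Being adjacent to $y$, the vertex $k$ is not in $A'$. Being adjacent to $x$, it is complete to $A'$, by (C3) or because $k\in M_p\setminus X_p$. If $k\notin M_{s'}$, then it forms a hole with an induced $x$--$y'$ path through $D_{s'}$. By (C1), some vertex of $T_s$ is adjacent to both $x$ and $k$, and it is a tip of this hole. By symmetry, \eqref{eq:rest} follows.

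Suppose that another new block $C$ of $s$ overlaps a new block $C'$ of a stage $s''$. By \eqref{eq:rest}, $C$ is also a new block of $s'$. Two more applications give $M_s\setminus C=M_{s''}\setminus C'=M_{s'}\setminus C$. Then $M_s=M_{s'}$, although their blocks $A$ and $A'$ overlap, which is impossible. So each stage has at most one new block that overlaps another block, and there are fewer than $n$ such blocks. The remaining ones are pairwise nested or disjoint, and there are fewer than $2n$ of them.
\end{proof}

A \emph{batch} is the multiplication of the adjacency matrix of $G$ by $O(n)$ vectors with polynomially bounded integer entries. It takes $O(n^\omega)$ time, or $O(nm)$ time using the adjacency lists. For $O(n)$ given sets $Y$, one batch yields $|N(v)\cap Y|$ for all the vertices $v$. It therefore tells which vertices are complete to $Y$, anticomplete to $Y$, or splitters of $Y$, and whether $Y$ is a clique. Let $G_i$ be the subgraph induced by the first $i$ vertices.

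\begin{lemma}\label{lem:blocks}
Suppose that we are given $O(n)$ pairs $(Q,i)$ with $Q\subseteq V(G_i)$. With one batch and $O(n^2)$ further time, we can decide for each pair whether all the co-components of $Q$ are modules of $G_i$, and find them if they are.
\end{lemma}
\begin{proof}
The algorithm of Muller and Spinrad~\cite{ms} updates the modular decomposition tree in $O(n)$ time per added vertex, and so it produces the trees of $G_1,\ldots,G_n$ in $O(n^2)$ time. In such a tree, the co-connected modules are the leaves, the prime nodes, and the unions of two or more children of a parallel node.

The union of two intersecting co-connected modules is a co-connected module. Hence the maximal co-connected modules of $G_i$ contained in $Q$ partition $Q$. We find them in $O(n)$ time by marking the nodes contained in $Q$ and traversing the tree from its root. The co-components of $Q$ are all modules if and only if these sets are complete to each other, and in that case they are the co-components. Since they are disjoint modules, it suffices to take one vertex from each and test whether these vertices form a clique.
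\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Theorem~\ref{thm:stage} and Lemma~\ref{lem:count}. We go through its steps.

\emph{Step 1.} For each two consecutive vertices, find the first vertex adjacent to exactly one of them. Each slice $S(v)$ can then be read off in $O(n)$ time. The body $B(v)$ ends with $S(v)$ or just before the first vertex $u>v$ with no neighbor $w$ satisfying $v\le w<u$, whichever is earlier. It is found in $O(n)$ time from the last earlier neighbor of each vertex. The earlier neighbors of a part are those of its root, so the levels and the adjacencies between parts take $O(n)$ time per part. We obtain the sets $D_s$ and $T_s$ by inserting the parts of a body in decreasing order of level and merging components, in $O(n)$ time per insertion or merge. There are $n-1$ parts, so this is $O(n^2)$ time in total. One batch gives all the sets $M_s$.

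\emph{Step 2.} We first test whether the co-components of each set $Q_s=M_s\cap T_p$ are modules of $G[T_p]$, as they must be in a Meyniel graph. If $Q_s$ meets two components of $T_p$, then it is co-connected, and we check that it is a union of components. Otherwise it lies in one part $B$. A subset of $B$ is a module of $G[T_p]$ if and only if it is a module of the graph $G_i$ that ends with the last vertex of $B$, and Lemma~\ref{lem:blocks} applies.

We then process the stages from parents to children. For a stage $s$, we check (C2) and $X_p\subseteq R_s$ in $O(n)$ time. If they hold, the blocks of $s$ are the old blocks and the co-components of $Q_s$. By \eqref{eq:same}, one vertex from each component of $T_s$ suffices to identify $X_s$, to check that no other block is exceptional, and to check that $X_s\subseteq T_p$ and $T_s\subseteq N(X_s)$. What remains of (C1) is that $N(t)\cap X_s$ is anticomplete to $X_s\setminus N(t)$ for each of these vertices $t$. One batch tests this for all the stages.

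\emph{Step 3.} The blocks have total size at most $n^2$, and radix sort removes the duplicates in $O(n^2)$ time.

\emph{Step 4.} One batch on the blocks and the sets $D_s$ and $R_s$ settles (C4). Another, on the sets of splitters of the blocks, settles (C5). For (C6), we need to know for each pair $(s,d)$ whether $d$ splits a new block of $s$. We multiply the incidence matrix of stages and their new blocks by the incidence matrix of blocks and their splitters. The first matrix has at most $\sum_s|M_s|\le m$ nonzero entries, since each vertex of $M_s$ has a neighbor in $T_s$, and an edge joins $M_s$ to $T_s$ for only one stage $s$. So this product costs no more than a batch.

For (C7), let $Z_A$ be the set of vertices complete to a block $A$, and let $f_A(v)$ be the number of splitters of $A$ adjacent to $v$. Both are already known. For $k=0,1,2$, let $g_k$ be the vector with entry $f_A(v)^k$ at each $v\in Z_A$ and zero elsewhere, so that $g_0$ is the indicator vector of $Z_A$. Let $\bar E$ be the all-ones matrix minus the adjacency matrix. Summing over ordered pairs, we have
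\[
\sum_{\substack{u,w\in Z_A\\ uw\notin E(G)}}\bigl(f_A(u)-f_A(w)\bigr)^2=2\,g_2^{\mathsf T}\bar E g_0-2\,g_1^{\mathsf T}\bar E g_1 .
\]
The condition holds for $A$ if and only if this number is zero, and one batch evaluates it for all the blocks. This proves the theorem for Meyniel graphs.

Every HHD-free graph is Meyniel. Jamison and Olariu~\cite{jo} proved that in any \lbfs{} ordering $v_1,\ldots,v_n$ of an HHD-free graph, no $v_i$ is an inner vertex of an induced four-vertex path of $G_i$. Conversely, a Meyniel graph with such an ordering is HHD-free, because every vertex of a domino or of a hole longer than four is an inner vertex of such a path. The condition on $v_i$ says precisely that the co-components of $N(v_i)\cap V(G_{i-1})$ are modules of $G_{i-1}$, and we test it by Lemma~\ref{lem:blocks}.
\end{proof}

It remains to prove the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
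Let $V(F)=\{1,\ldots,n\}$. For each $i$, take five vertices $a_i,a'_i,b_i,c_i,d_i$. Make all the vertices $a_i,a'_i,b_i$ pairwise adjacent, except for the $n$ pairs $a_ia'_i$. Join $c_k$ to $a_i$ and $a'_i$ whenever $ki\in E(F)$, and to $b_j$ whenever $kj\notin E(F)$, including $j=k$. Join $d_i$ to $a_i$, and to $b_j$ whenever $ij\in E(F)$. There are no other edges.

If $ijk$ is a triangle of $F$, then $d_i$ is a tip of the square $a_ib_ja'_ic_k$, and we have a house.

For the converse, note that the neighborhood of each $d_i$ is a clique, so $d_i$ lies on no hole. After the vertices $d_i$ are deleted, $a_i$ and $a'_i$ have the same neighbors. Identifying these pairs leaves a clique and an independent set, hence a graph with no hole. Therefore every hole contains both $a_i$ and $a'_i$ for some $i$, and is a square $a_iwa'_iu$. There is no domino, since all its vertices lie on holes and no two of them have the same neighbors. A tip of the square is adjacent to exactly one of $a_i$ and $a'_i$, so it is $d_i$. Its other neighbor on the square, say $w$, is some $b_j$ with $ij\in E(F)$. Then $u$, being adjacent to $a'_i$ but not to $b_j$, is some $c_k$ with $ki,kj\in E(F)$. Thus the graph is HHD-free unless $F$ has a triangle.
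\end{proof}

The graphs in this reduction are dense, and we do not know the best running time for sparse graphs. In particular, can Meyniel graphs be recognized in $O(m^{3/2})$ time? It would also be interesting to recognize graphs without caps in matrix multiplication time. Our level lemma does not apply to them, because it uses the absence of holes of length five.

\begin{thebibliography}{99}\small

\bibitem{alman} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{SODA}, pages 2005--2039, 2025.

\bibitem{bks} M.~Bl\"aser, B.~Komarath, and K.~Sreenivasaiah. Graph pattern polynomials. arXiv:1809.08858, 2018.

\bibitem{bf} M.~Burlet and J.~Fonlupt. Polynomial algorithm to recognize a Meyniel graph. \emph{Annals of Discrete Mathematics}, 21:225--252, 1984.

\bibitem{bu} M.~Burlet and J.-P.~Uhry. Parity graphs. \emph{Annals of Discrete Mathematics}, 21:253--277, 1984.

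\bibitem{cshv} K.~Cameron, M.~V.~G.~da Silva, S.~Huang, and K.~Vu\v{s}kovi\'c. Structure and algorithms for (cap, even hole)-free graphs. \emph{Discrete Mathematics}, 341:463--473, 2018.

\bibitem{celm} K.~Cameron, J.~Edmonds, B.~L\'ev\^eque, and F.~Maffray. Coloring vertices of a graph or finding a Meyniel obstruction. arXiv:cs/0509023, 2005.

\bibitem{cao} Y.~Cao. Recognizing (unit) interval graphs by zigzag graph searches. arXiv preprint, 2020.

\bibitem{cos} D.~G.~Corneil, S.~Olariu, and L.~Stewart. The LBFS structure and recognition of interval graphs. \emph{SIAM Journal on Discrete Mathematics}, 23:1905--1953, 2009.

\bibitem{dvv} M.~Dalirrooyfard, T.~D.~Vuong, and V.~Vassilevska Williams. Graph pattern detection: Hardness for all induced patterns and faster non-induced cycles. arXiv:1904.03741, 2019.

\bibitem{hs} C.~T.~Ho\`ang and R.~Sritharan. Finding houses and holes in graphs. \emph{Theoretical Computer Science}, 259:233--244, 2001.

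\bibitem{ir} A.~Itai and M.~Rodeh. Finding a minimum circuit in a graph. \emph{SIAM Journal on Computing}, 7:413--423, 1978.

\bibitem{jo} B.~Jamison and S.~Olariu. On the semi-perfect elimination. \emph{Advances in Applied Mathematics}, 9:364--376, 1988.

\bibitem{mk} S.~E.~Markosyan and I.~A.~Karapetyan. Perfect graphs (in Russian). \emph{Doklady Akademii Nauk Armyanskoi SSR}, 63:292--296, 1976.

\bibitem{meyniel} H.~Meyniel. On the perfect graph conjecture. \emph{Discrete Mathematics}, 16:339--342, 1976.

\bibitem{ms} J.~H.~Muller and J.~Spinrad. Incremental modular decomposition. \emph{Journal of the ACM}, 36:1--19, 1989.

\bibitem{np} S.~D.~Nikolopoulos and L.~Palios. An $O(nm)$-time certifying algorithm for recognizing HHD-free graphs. \emph{Theoretical Computer Science}, 452:117--131, 2012.

\bibitem{ntv} J.~Nogler, A.~Totschnig, and V.~Vassilevska Williams. Asteroidal triples and friends in (likely necessary) matrix multiplication time. arXiv:2610.22133, 2026.

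\bibitem{rtl} D.~J.~Rose, R.~E.~Tarjan, and G.~S.~Lueker. Algorithmic aspects of vertex elimination on graphs. \emph{SIAM Journal on Computing}, 5:266--283, 1976.

\bibitem{rr99} F.~Roussel and I.~Rusu. Holes and dominoes in Meyniel graphs. \emph{International Journal of Foundations of Computer Science}, 10:127--146, 1999.

\bibitem{rr01} F.~Roussel and I.~Rusu. An $O(n^2)$ algorithm to color Meyniel graphs. \emph{Discrete Mathematics}, 235:107--123, 2001.

\bibitem{vw} V.~Vassilevska Williams and R.~R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{Journal of the ACM}, 65(5):27, 2018.

\end{thebibliography}
\end{document}
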